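\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Optimal vanishing theorems for slc pairs]
{Optimal vanishing theorems for log pluricanonical direct images of semi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\pp}{\mathfrak p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective semi-log canonical pair over a projective variety $Y$. We show that the direct image of $k(K_X+\Delta)$, twisted by a divisor $N$ on $Y$, has no higher cohomology if $(k-1)K_{\widetilde V}+N$ is big on a resolution $\widetilde V$ of every subvariety of $Y$. Hence the effective vanishing theorems of Popa--Schnell and Fujino need neither relative generation nor a free polarization, and their constant $\dim Y+1$ can be replaced by the supremum of the Fujita invariants of the subvarieties of $Y$. This constant is optimal for every polarized variety.
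\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine how much positivity is needed to kill the higher cohomology of log pluricanonical direct images of semi-log canonical pairs. The answer depends only on the subvarieties of the base. A {\em subvariety} will always be closed, irreducible, and of positive dimension, and $\widetilde V$ denotes a projective resolution of a subvariety $V$.

Our main result is the following criterion of Nakai--Moishezon type.

\begin{thm}[Vanishing theorem]\label{main}
Let $f:X\to Y$ be a morphism from a projective semi-log canonical pair $(X,\Delta)$ to a projective variety. Let $D$ be a Cartier divisor on $X$ with
$$
D\sim_\RR k(K_X+\Delta)+f^*N,
$$
where $k\geq 1$ is a real number and $N$ is an $\RR$-Cartier divisor on $Y$. If $(k-1)K_{\widetilde V}+N|_{\widetilde V}$ is big for every subvariety $V\subset Y$, then
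$$
H^i(Y,f_*\OO_X(D))=0\quad\text{for every } i>0.
$$
\end{thm}

For $k=1$ the hypothesis says that $N$ is ample, and the theorem is Fujino's vanishing theorem of Koll\'ar--Ohsawa type \cite[Theorem 3.1]{F4}. For $k>1$ the divisor $N$ need not even be nef.

Next we make the criterion effective. For an ample Cartier divisor $L$ on $Y$, we put
$$
a(Y,L)=\inf\{s\in\RR \mid K_{\widetilde V}+sL|_{\widetilde V}\ \text{is pseudo-effective for all } V\subset Y\}.
$$
This is the supremum of the Fujita invariants of the subvarieties of $Y$. It may be negative.

\begin{thm}[Effective vanishing theorem]\label{effective}
Let $f:X\to Y$ be a morphism from a projective semi-log canonical pair $(X,\Delta)$ to a projective variety of dimension $n\geq 1$. Suppose that $D\sim_\RR k(K_X+\Delta+f^*H)$ is Cartier, where $k\geq 1$ is real and $H$ is $\RR$-Cartier. Let $L$ be any ample Cartier divisor on $Y$, and put $a=a(Y,L)$ and $t=\sup\{s\mid H-sL\ \text{is ample}\}$. Then
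$$
H^i(Y,f_*\OO_X(D)\otimes\OO_Y(lL))=0
$$
for all $i>0$ and all integers $l>(k-1)(a-t)-t$. We always have $a\leq n+1$, and $a\leq 0$ if $Y$ contains no rational curves. If $|L|$ is free, then $f_*\OO_X(D)\otimes\OO_Y(lL)$ is globally generated for $l>(k-1)(a-t)-t+n$.
\end{thm}

Fujino \cite[Theorem 1.1]{F4} obtained this vanishing for $l\geq (k-1)(n+1-t)-t+1$, assuming that $\OO_X(D)$ is $f$-generated and that $|L|$ is free. For log canonical pairs, Popa and Schnell \cite[Theorem 1.7]{PS} had proved it under the second assumption alone. Theorem \ref{effective} removes both assumptions and lowers the bound. For smooth morphisms with relatively free pluricanonical bundle, a vanishing theorem with non-free $L$ is due to Dutta \cite{Du}. Her bound is quadratic in $n$ in general, and was improved in \cite{DM}. See also \cite{Ej} for non-free $L$.

No smaller constant works, on any base.

\begin{thm}[Optimality]\label{optimal}
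For an $\RR$-Cartier divisor $\Lambda$ on a projective variety $Y$, the following are equivalent.
\begin{itemize}
\item[(i)] $K_{\widetilde V}+\Lambda|_{\widetilde V}$ is pseudo-effective for every subvariety $V\subset Y$.
\item[(ii)] The conclusion of Theorem \ref{main} holds whenever $N-(k-1)\Lambda$ is ample.
\item[(iii)] $H^i(Y,f_*\omega_X^{\otimes k}\otimes\OO_Y(N))=0$ for all $i>0$, all morphisms $f:X\to Y$ with $X$ smooth and projective, all integers $k\geq 1$, and all Cartier divisors $N$ with $N-(k-1)\Lambda$ ample.
\end{itemize}
Moreover, there is no $(Y,L)$ for which Theorem \ref{effective} holds with a smaller constant in place of $a(Y,L)$.
\end{thm}

The main difficulty is that the canonical ring of a semi-log canonical variety need not be finitely generated \cite{K1}. So $X$ may have no relative canonical model. We show that the direct image is nevertheless built from sheaves that come from canonical models. Divisors of klt type are defined in Definition \ref{klttype}.

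\begin{thm}[Filtration theorem]\label{filtration}
Let $(X,\Delta)$, $f$, $D$, $k$, $N$ be as in Theorem \ref{main}, with $k>1$ and with no positivity assumption on $N$. Then $f_*\OO_X(D)$ has a finite filtration by coherent subsheaves whose non-zero graded pieces have the form $(g\circ q)_*\OO_T(G)$, where
\begin{itemize}
\item[(i)] $g:T^c\to Y$ is a morphism from a normal irreducible projective variety, and $q:T\to T^c$ is a projective resolution;
\item[(ii)] $G$ is a Cartier divisor on $T$ with
$$
G\sim_\RR K_T+\Phi+M+q^*\bigl((k-1)\omega+g^*N\bigr);
$$
\item[(iii)] $\omega$ is a $g$-ample divisor of klt type on $T^c$, $M$ is nef, and $\Phi$ has simple normal crossing support and coefficients in $[0,1)$.
\end{itemize}
\end{thm}

\begin{say}[Comments on the methods]
As in the work of Viehweg and in \cite{PS}, we move most of a pluricanonical system into the boundary. Our lifting of sections from unions of strata adapts the adjunction for quasi-log schemes of Ambro \cite{Am} and Fujino \cite{F2}. The passage to a relatively big divisor by a canonical bundle formula goes back to Fujino--Mori \cite{FM}. Lemma \ref{saturation} is a saturation property in the spirit of Shokurov \cite{Sh}, and the induction that exploits it is modeled on Siu \cite{Si} and Hacon--McKernan \cite{HM}. Applying subadjunction to a component of a base locus, as in Lemma \ref{ample}, is an idea found in \cite{Ta} and \cite{CH}.

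Unlike \cite{F4}, we use \cite{BCHM} and, through Theorem \ref{cbf}, variations of mixed Hodge structure. We do not use abundance.
\end{say}

All varieties are reduced, possibly reducible, and defined over $\mathbb C$. Morphisms to $Y$ need not be surjective. For semi-log canonical pairs, simple normal crossing (snc) pairs, and their strata, we follow \cite[Section 2]{F1}.

\section{Preliminaries}

Here we fix the notation and state the results that we quote.

\begin{say}[Divisors and valuations]
For an $\RR$-divisor $B$, we write $B=B^+-B^-$ with $B^\pm$ effective and without common components. The parts of $B$ with coefficients $<1$ and $=1$ are $B^{<1}$ and $B^{=1}$. A {\em subboundary} has all coefficients $\leq 1$. For a morphism $g$, the term {\em $g$-big} means big over the image of $g$.

A {\em divisorial valuation} is a positive multiple $w=e\cdot\ord_E$ of the order along a prime divisor $E$ over the variety. Its log discrepancy for a pair $(T,B)$ is
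$$
\ld(w;T,B)=e\,(1+a(E,T,B)).
$$
For an snc pair, we compute log discrepancies on the normalization, with the double locus added to the boundary.
\end{say}

\begin{defn}\label{klttype}
An $\RR$-Cartier divisor $\omega$ on a normal irreducible projective variety $T^c$ is {\em of klt type} if there is a projective resolution $q:T\to T^c$ with
$$
q^*\omega\sim_\RR K_T+B+M,
$$
where $(T,B)$ is sub klt, $q_*B\geq 0$, and $M$ is nef. In other words, $\omega$ is the log canonical class of a generalized klt pair.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{F1}}]\label{qlog}
Let $(X,\Delta)$ be a projective semi-log canonical pair. There are a smooth quasi-projective variety $W$, a subboundary $\Theta$ on $W$ with snc support, a reduced divisor $X'\leq\Theta^{=1}$, and a projective surjective morphism $\pi:X'\to X$ such that
$$
(K_W+\Theta)|_{X'}\sim_\RR\pi^*(K_X+\Delta),\qquad
\OO_X=\pi_*\OO_{X'}=\pi_*\OO_{X'}(\lceil-\Theta^{<1}\rceil).
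$$
\end{thm}

\begin{thm}[{\cite[Theorem 5.6.2]{F2}; see also \cite{Am}}]\label{AF}
Let $(S,B)$ be an snc pair with $B$ a boundary, let $h:S\to Z$ be a projective morphism, and let $\mathcal N$ be a line bundle on $S$.
\begin{itemize}
\item[(i)] If $\mathcal N-(K_S+B)$ is $h$-semi-ample, then every associated point of $R^jh_*\mathcal N$ is the generic point of the image of a stratum of $(S,B)$.
\item[(ii)] If $p:Z\to Y$ is projective and $\mathcal N-(K_S+B)\sim_\RR h^*A$ with $A$ $p$-ample, then $R^ip_*R^jh_*\mathcal N=0$ for $i>0$ and $j\geq 0$.
\end{itemize}
\end{thm}

Part (i) of the next theorem is the canonical bundle formula for basic slc-trivial fibrations. It is due to Fujino \cite{F5} for $\QQ$-divisors.

\begin{thm}[{\cite[Theorems 1.7 and 1.2]{FH}}]\label{cbf}
{\em (i)} Let $(S,B_S)$ be a projective snc pair with $B_S$ a subboundary, and let $h:S\to Z$ be a morphism to a normal irreducible projective variety. Assume that every stratum of $S$ dominates $Z$, that $h_*\OO_S=\OO_Z$, that $h_*\OO_S(\lceil-B_S^{<1}\rceil)$ has rank one, and that $K_S+B_S\sim_\RR h^*D_Z$. Then on some projective resolution $T\to Z$ we have $D_Z|_T\sim_\RR K_T+B+M$, where $M$ is nef and
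\begin{equation}\label{ld}
\ld(w;T,B)=\min\{\ld(v;S,B_S)\mid v|_{\mathbb C(T)}=w\}
\end{equation}
for every divisorial valuation $w$ of $\mathbb C(T)$. Here $v$ runs over the divisorial valuations of the components of $S$.

{\em (ii)} Let $Z$ be a normal projective variety and let $\Delta\geq 0$ with $K_Z+\Delta$ $\RR$-Cartier. Let $C$ be a log canonical center of $(Z,\Delta)$; the pair need only be log canonical at the generic point of $C$. Then on some resolution $\widetilde C$ we have $(K_Z+\Delta)|_{\widetilde C}\sim_\RR K_{\widetilde C}+B+M$, where $M$ is nef and $B^-$ is exceptional over the normalization of $C$.
\end{thm}

Formula \eqref{ld} combines the definition of the discriminant b-divisor $\mathbf B$ with the fact that $\mathbf K+\mathbf B$ descends to $T$.

The last preliminary is a well-known consequence of weak positivity.

\begin{lem}\label{wp}
Let $u:Z\to V$ be a surjective morphism of smooth irreducible projective varieties. If $P$ is a nef $\RR$-divisor on $Z$ and $K_Z+P$ is $u$-big, then $K_Z-u^*K_V+P$ is pseudo-effective.
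\end{lem}

\begin{proof}
After adding an arbitrarily small ample divisor, we may assume that $P$ is an ample $\QQ$-divisor. By flattening, there are resolutions $\alpha:Z'\to Z$ and $\beta:V'\to V$ and an induced morphism $u':Z'\to V'$ such that every prime divisor whose image in $V'$ has codimension $\geq 2$ is $\alpha$-exceptional. Choose $\Delta\sim_\QQ\alpha^*P$ with $(Z',\Delta)$ klt.

For divisible $m$, the non-zero sheaf $u'_*\OO_{Z'}(m(K_{Z'/V'}+\Delta))$ is weakly positive \cite[Theorem 1.1]{F3}. Let $A$ be ample on $V'$ and let $\varepsilon>0$ be rational. Then $K_{Z'/V'}+\Delta+\varepsilon u'^*A$ is $\QQ$-linearly equivalent to a divisor that is effective outside the $\alpha$-exceptional divisors. Now use $K_{V'}\geq\beta^*K_V$, push forward by $\alpha$, and let $\varepsilon\to 0$.
\end{proof}

\section{Vanishing theorems}

In this section, we derive the vanishing theorems from Theorem \ref{filtration}, which is proved in Section \ref{sec4}. The hypothesis on subvarieties enters through the following lemma.

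\begin{lem}\label{ample}
Let $g:T^c\to Y$ be a morphism of projective varieties and let $\omega$ be a $g$-ample divisor of klt type on $T^c$. Let $\Lambda$ be an $\RR$-Cartier divisor on $Y$ such that $K_{\widetilde V}+\Lambda|_{\widetilde V}$ is big for every subvariety $V\subset Y$. Then $\omega+g^*\Lambda$ is ample.
\end{lem}

\begin{proof}
Suppose not. After adding a non-negative multiple of an ample divisor to $\Lambda$, we may assume that $\Omega=\omega+g^*\Lambda$ is nef but not ample.

We claim that there is a subvariety $C\subset T^c$ such that $\Omega|_C$ is not big and
\begin{equation}\label{psef}
(\omega+c\Omega)|_{\widetilde C}+E-K_{\widetilde C}\quad\text{is pseudo-effective}
\end{equation}
for some $c\geq 0$ and some $\RR$-divisor $E$ that is exceptional over the normalization $C^\nu$. This property does not depend on the resolution $\widetilde C$. Let $q$, $B$, $M$ be as in Definition \ref{klttype}. If $\Omega$ is not big, we take $C=T^c$, $c=0$, and $E=B^-$.

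Assume that $\Omega$ is big. Then $M+q^*\Omega$ is nef and big, so it is $\RR$-linearly equivalent to some $B'\geq 0$ with $(T,B+B')$ sub klt. Put $\Delta=q_*(B+B')$. Then $(T^c,\Delta)$ is klt and $K_{T^c}+\Delta\sim_\RR\omega+\Omega$.

By Nakamaye's theorem in the form of \cite{Bi}, the augmented base locus $\mathbf B_+(\Omega)\neq\emptyset$ is the union of the subvarieties on which $\Omega$ is not big. Let $C$ be an irreducible component of it. Then $\Omega|_C$ is not big. Otherwise, by Kodaira's lemma, those subvarieties would miss a general point of $C$.

Choose an ample $\RR$-divisor $A$ and an integer $m>0$ such that $m(\Omega-A)$ is Cartier with base locus $\mathbf B_+(\Omega)$. Let $\lambda$ be the log canonical threshold of its base ideal for $(T^c,\Delta)$ at the generic point of $C$. Take $p>\lambda$ general members $G_1,\dots,G_p$ of $|m(\Omega-A)|$ and put $\Delta'=\Delta+\frac{\lambda}{p}\sum G_i$. Then $C$ is a log canonical center of $(T^c,\Delta')$, and
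$$
K_{T^c}+\Delta'+\lambda mA\sim_\RR\omega+(1+\lambda m)\Omega.
$$
So Theorem \ref{cbf} (ii) gives \eqref{psef}, and the claim is proved.

Since $\Omega$ is $g$-ample and $\Omega|_C$ is not big, $V=g(C)$ has positive dimension. We may assume that $g$ induces a morphism $u:\widetilde C\to\widetilde V$. For $c'\gg 0$, consider the following identity on $\widetilde C$:
\begin{align*}
(c+c'+2)\Omega+E={}&(\omega+c\Omega+E-K_{\widetilde C})
+(K_{\widetilde C}-u^*K_{\widetilde V}+c'\Omega)\\
&+\bigl(\Omega+u^*(K_{\widetilde V}+\Lambda|_{\widetilde V})\bigr).
\end{align*}
The first two terms on the right are pseudo-effective by \eqref{psef} and Lemma \ref{wp}. The third is big, because $K_{\widetilde V}+\Lambda|_{\widetilde V}$ is big and $\Omega+g^*A'$ is ample for every ample $\RR$-divisor $A'$ on $Y$. Pushing forward to $C^\nu$, we find that $\Omega|_C$ is big. This is a contradiction.
\end{proof}

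\begin{proof}[Proof of Theorem \ref{main}]
If $k=1$, then $N$ is nef and $N^{\dim V}\cdot V>0$ for all $V$. So $N$ is ample \cite[Theorem 2.3.18]{La}, and the assertion is \cite[Theorem 3.1]{F4} for $X\to f(X)$.

Let $k>1$. It suffices to treat a graded piece $(g\circ q)_*\OO_T(G)$ of Theorem \ref{filtration}. By Lemma \ref{ample} with $\Lambda=N/(k-1)$, the divisor $(k-1)\omega+g^*N$ is ample. Hence $G-(K_T+\Phi)$ is nef and big. The Kawamata--Viehweg vanishing theorem gives $R^i(g\circ q)_*\OO_T(G)=0$ and $H^i(T,\OO_T(G))=0$ for $i>0$. We conclude by the Leray spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Let $V$ be a subvariety of dimension $d$. The polynomial $\chi(\widetilde V,K_{\widetilde V}+jL)$ in $j$ has degree $d$ and equals $h^0(\widetilde V,K_{\widetilde V}+jL)$ for $j\geq 1$. It is non-zero for some $1\leq j\leq d+1$, so $a\leq n+1$. If $Y$ has no rational curves, then no $\widetilde V$ is uniruled. In that case every $K_{\widetilde V}$ is pseudo-effective by \cite{BDPP}, so $a\leq 0$.

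We apply Theorem \ref{main} to $D+lf^*L$ and $N=kH+lL$. On $\widetilde V$ we have
$$
(k-1)K_{\widetilde V}+N=(k-1)(K_{\widetilde V}+aL)+k(H-tL)+\bigl(l-(k-1)(a-t)+t\bigr)L.
$$
The three terms are pseudo-effective, nef, and big, respectively. This proves the vanishing. The last assertion follows from Castelnuovo--Mumford regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Theorem \ref{main} shows that (i) implies (ii), and (iii) is a special case of (ii).

Assume (iii), and suppose that $K_{\widetilde V}+\Lambda|_{\widetilde V}$ is not pseudo-effective. Let $f:X=\widetilde V\to Y$ be the natural map. Choose an ample Cartier divisor $A$, and a $\QQ$-Cartier $\QQ$-divisor $\Lambda'$ such that $\Lambda'-\Lambda$ is ample and $K_X+f^*\Lambda'$ is not pseudo-effective. Let $k$ be large and divisible, and put $N_l=k\Lambda'+lA$ for $0\leq l\leq\dim Y$.

Then $N_l-(k-1)\Lambda$ is ample and $kK_X+f^*N_l$ is not pseudo-effective. So all cohomology groups of $f_*\omega_X^{\otimes k}\otimes\OO_Y(N_l)$ vanish, including $H^0$. Thus the Hilbert polynomial of a non-zero sheaf on $Y$ has $\dim Y+1$ zeros, which is impossible.

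If $\Lambda=a'L$ with $a'<a(Y,L)$, we can take $A$ and $\Lambda'$ to be multiples of $L$. This gives the last assertion.
\end{proof}

The theorems extend to divisors that are not Cartier.

\begin{cor}\label{weil}
Let $D$ be an $\RR$-Cartier $\RR$-divisor with no component in the singular locus of $X$, and assume that its fractional part satisfies $\{D\}\leq k\Delta$. Then Theorems \ref{main}, \ref{effective}, and \ref{filtration} hold with $\OO_X(\lfloor D\rfloor)$ in place of $\OO_X(D)$.
\end{cor}

\begin{proof}
We first reduce to a Cartier divisor on an snc pair in the case where $X$ is snc in codimension one. By \cite[Theorem 1.4]{BVP}, there is a birational morphism $\pi:X'\to X$ from a projective snc variety with the following properties. It is an isomorphism over the codimension one points of $X$ and at the generic points of the double locus of $X'$. If $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$, then $\Delta'$ and $\pi^*D$ are supported on one snc divisor.

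Taking the maximum coefficientwise, we put
$$
D'=\max\{\lfloor\pi^*D\rfloor,\lceil\pi^*D-k\Delta'\rceil\},\qquad
\Delta''=\Delta'+\tfrac1k(D'-\pi^*D).
$$
Then $D'$ is Cartier, $(X',\Delta'')$ is an snc pair with $0\leq\Delta''\leq 1$, and $D'\sim_\RR k(K_{X'}+\Delta'')+\pi^*f^*N$. Since $D'\geq\lfloor\pi^*D\rfloor$ and $\pi_*D'=\lfloor D\rfloor$, we have $\pi_*\OO_{X'}(D')=\OO_X(\lfloor D\rfloor)$. So the theorems apply to $(X',\Delta'')$ and $D'$.

In general, let $p:\widetilde X\to X$ be Koll\'ar's double cover \cite[5.23]{K2}. It is \'etale in codimension one, and $\widetilde X$ is snc in codimension one. The sheaf $\OO_X(\lfloor D\rfloor)$ is a direct summand of $p_*\OO_{\widetilde X}(\lfloor p^*D\rfloor)$, which gives Theorems \ref{main} and \ref{effective}. In this case Theorem \ref{filtration} is to be read as a statement about $(f\circ p)_*\OO_{\widetilde X}(\lfloor p^*D\rfloor)$, which has $f_*\OO_X(\lfloor D\rfloor)$ as a direct summand.
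\end{proof}

\begin{cor}
Let $f:X\to Y$ be a morphism from a projective semi-log canonical pair $(X,\Delta)$ to a projective variety. For a positive integer $k$, put $\mathcal E_k=f_*\OO_X(kK_X+\lfloor k\Delta\rfloor)$.
\begin{itemize}
\item[(i)] If $Y$ has no rational curves, then $H^i(Y,\mathcal E_k\otimes\OO_Y(L))=0$ for all $i>0$, all $k\geq 1$, and all ample Cartier divisors $L$.
\item[(ii)] If every subvariety of $Y$ is of general type, then $H^i(Y,\mathcal E_k)=0$ for all $i>0$ and all $k\geq 2$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Corollary \ref{weil} to $D=k(K_X+\Delta)$. Use Theorem \ref{effective} with $H=0$ for (i), and Theorem \ref{main} with $N=0$ for (ii).
\end{proof}

\begin{rem}
The inequality on $l$ in Theorem \ref{effective} must be strict. Indeed, the vanishing fails for $X=Y=\mathbb P^n$, $D=kK_X$, $H=0$, a hyperplane $L$, and $l=(k-1)(n+1)$.

Freeness of $|L|$ cannot be dropped from the assertion on global generation. Let $f:\mathbb P^1\to Y$ identify $e$ points, and let $\deg L=1$. For $l\geq 1$, the sheaf $f_*\omega_{\mathbb P^1}\otimes\OO_Y(lL)$ has $l-1$ independent sections, but it needs $e$ generators at the singular point. For smooth $Y$, global generation is the subject of \cite[Conjecture 1.3]{PS}, which we do not treat.
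\end{rem}

\section{Proof of the filtration theorem}\label{sec4}

We filter $f_*\OO_X(D)$ by vanishing along strata. We then describe each graded piece by a canonical bundle formula and compare it with a canonical model.

\begin{say}[The filtration]\label{setup}
Put $H=N/k$. By Theorem \ref{qlog}, we may work in the following setting. The variety $W$ is smooth, $\Theta$ is a subboundary on $W$ with snc support, $X\leq\Theta^{=1}$ is a projective reduced divisor, $D\sim_\RR k((K_W+\Theta)|_X+f^*H)$, and
\begin{equation}\label{R}
\mathcal R_m:=f_*\OO_X(mD)=f_*\OO_X(mD+\lceil-\Theta^{<1}\rceil)\quad\text{for all } m\geq 1.
\end{equation}
A {\em stratum} now means an irreducible component of an intersection of components of $\Theta^{=1}$ that lies in $X$.

For a stratum $C$, let $\pp_C\subset\mathcal R=\bigoplus_{m\geq 1}\mathcal R_m$ be the sheaf of sections vanishing on $C$. We call $C$ {\em relevant} if $\pp_C\neq\mathcal R$. Let $\pp_1,\dots,\pp_e$ be the distinct sheaves $\pp_C$ with $C$ relevant, numbered so that
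$$
\pp_i\subset\pp_{i'}\ \Longrightarrow\ i'\leq i.
$$
We say that $C$ has {\em type} $i$ if $\pp_C=\pp_i$. The filtration is
$$
\mathcal F_i=\mathcal R_1\cap\pp_1\cap\dots\cap\pp_i.
$$
We have $\mathcal F_0=f_*\OO_X(D)$. Also $\mathcal F_e=0$, because the components of $X$ are strata.

Let $\mathfrak b_j\subset\OO_X$ be the base ideal of $jD$ over $Y$, and let $h_j:X\dashrightarrow\mathbb P_Y(\mathcal R_j)$ be the associated map. For $C$ of type $i$, the quotients $s|_C/s'|_C$ of local sections of $\mathcal R$ of equal degree, with $s'|_C\neq 0$, form a subfield of $\mathbb C(C)$. It is determined by $\mathcal R/\pp_i$, and we denote it by $\KK_i$.

We fix $r$ so divisible that the following hold for all positive multiples $j$ of $r$.
\begin{itemize}
\item[(a)] The zero set of $\mathfrak b_j$ is independent of $j$. It contains a stratum if and only if the stratum is not relevant.
\item[(b)] The closure $Z_{i,j}$ of $h_j(C)$ depends only on the type $i$ of $C$, and $Z_{i',j}\subset Z_{i,j}$ implies $i'\leq i$.
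\item[(c)] The function field of $Z_{i,j}$ is $\KK_i$.
\end{itemize}
Here (a) follows from noetherianity. For (b), note that $Z_{i,j}$ is defined by the inverse image of $\pp_i$ in $\operatorname{Sym}\mathcal R_j$, and that the powers of a section in $\pp_i\setminus\pp_{i'}$ stay in $\pp_i\setminus\pp_{i'}$. For (c), note that $\KK_i$ is finitely generated over $\mathbb C$ and that $s/s'=ss'^{\,l-1}/s'^{\,l}$. From now on, $j$ is a positive multiple of $r$.
\end{say}

\begin{say}[Resolutions]
Let $\mathfrak a_j\subset\OO_W$ be the inverse image of $\mathfrak b_j$. Take a projective log resolution $\mu_j:W_j\to W$ of $\Theta$, of $\mathfrak a_j$, and of the ideals of all strata. Write
$$
\mathfrak a_j\OO_{W_j}=\OO_{W_j}(-E_j),\qquad K_{W_j}+\Theta_j=\mu_j^*(K_W+\Theta).
$$
By (a), we may assume that $\mu_j$ factors through a morphism $W_j\to W_r$ that is an isomorphism outside $\Supp E_r$.

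Let $\Sigma_j$ be the sum of the components of $\Theta_j^{=1}$ not contained in $\Supp E_j$. Let $X_j\leq\Sigma_j$ be the sum of those that map into $X$. These are the strict transforms of $\Sigma_r$ and $X_r$. The map $h_j$ induces a morphism $h_j:X_j\to\mathbb P_Y(\mathcal R_j)$ with $h_j^*\OO(1)=\OO_{X_j}(j\mu_j^*D-E_j)$.

We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $G_1,\dots,G_p$ be components of $\Sigma_j$, and let $C'$ be an irreducible component of their intersection with $\mu_j(C')\subset X$. Then $\mu_j(C')$ is a relevant stratum, and it equals $\mu_j(G_\alpha)$ for some $\alpha$.
\end{itemize}
Indeed, $C=\mu_j(C')$ is a log canonical center of $(W,\Theta)$, hence a stratum. By the snc condition, any component of $E_j$ or of the divisor $\mu_j^{-1}(C)$ that contains $C'$ is one of the $G_\alpha$. This proves $(*)$.

Conversely, a relevant stratum is the image of a log canonical center of $(W_j,\Theta_j)$ not contained in $\Supp E_j$. By $(*)$, it is the image of a component of $X_j$. We define the type of a component of $X_j$ to be the type of its image.

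For the rest of the section, we fix $i$ with $\mathcal G:=\mathcal F_{i-1}/\mathcal F_i\neq 0$ and put $\KK=\KK_i$. We write
$$
X_j=S_j^-+S_j+S_j^+,
$$
where the three terms collect the components of type $<i$, $=i$, and $>i$.
\end{say}

\begin{lem}[Lifting of sections]\label{lifting}
For an integer $m\geq 1$, put
$$
c=\frac{mk-1}{jk},\qquad F=\Sigma_j-\lfloor\Theta_j+cE_j\rfloor,\qquad
\mathcal L=\OO_{X_j}(m\mu_j^*D+F).
$$
Let $U\subset Y$ be affine and open. Every section of $\mathcal L|_{S_j}(-S_j^-)$ over $U$ agrees, at the generic points of $S_j$, with the pull-back of a section $s\in\mathcal R_m(U)$ that lies in $\pp_1\cap\dots\cap\pp_{i-1}$.
\end{lem}

\begin{proof}
We drop the index $j$ from $\mu$, $h$, $E$, $\Sigma$, $S$, and $S^\pm$. Put $\Phi=\{\Theta_j+cE\}$. Neither $F$ nor $\Phi$ has a component in common with $\Sigma$, and $\Theta_j+cE+F=\Sigma+\Phi$.

We first extend the section to $X_j$. Consider the exact sequence
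$$
0\to\mathcal N\to\mathcal L|_{S+S^+}(-S^-)\to\mathcal L|_S(-S^-)\to 0,
$$
where $\mathcal N=\mathcal L|_{S^+}(-S-S^-)$. Since $m=1/k+cj$, we have
$$
\mathcal N\sim_\RR K_{S^+}+(\Sigma-X_j+\Phi)|_{S^+}+c\,h^*\OO(1)+\mu^*f^*H.
$$
By $(*)$, every stratum of the pair $(S^+,(\Sigma-X_j+\Phi)|_{S^+})$ maps onto a stratum of type $>i$. By (b), $h$ does not map it into $Z_{i,j}=h(S)$. So the connecting map $h_*(\mathcal L|_S(-S^-))\to R^1h_*\mathcal N$ is zero by Theorem \ref{AF} (i). Since $c>0$, the sheaf $h_*\mathcal N$ has no higher direct images on $Y$, by Theorem \ref{AF} (ii). Hence our section extends to a section of $\mathcal L$ over $U$ that vanishes on $S^-$.

Next we descend to $X$. We have
$$
F-X_j\sim_{\RR,\mu}K_{W_j}+(\Sigma-X_j+\Phi)-cE,
$$
and $-E$ is $\mu$-semi-ample. By $(*)$, no stratum of the pair $(W_j,\Sigma-X_j+\Phi)$ maps into $X$. So Theorem \ref{AF} (i) gives
$$
\mu_*\OO_{X_j}(F)=\mu_*\OO_{W_j}(F)/\mu_*\OO_{W_j}(F-X_j).
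$$
The strict transform of a component of $X$ lies in $X_j$ or in $\Supp E$. Therefore
$$
\mu_*F\leq\lceil-\Theta^{<1}\rceil,\qquad \mu_*(F-X_j)\leq\lceil-\Theta^{<1}\rceil-X.
$$
We obtain a map $\mu_*\OO_{X_j}(F)\to\OO_X(\lceil-\Theta^{<1}\rceil)$. A local section and its image are restrictions of one rational function on $W$, which is regular at the generic points of the strata. So the pull-back of the image agrees with the original section at the generic points of $X_j$.

Now tensor with $\OO_X(mD)$ and use \eqref{R} to get $s\in\mathcal R_m(U)$. Its pull-back vanishes on $S^-$, which has components of every type $<i$. Hence $s\in\pp_1\cap\dots\cap\pp_{i-1}$.
\end{proof}

We now put $S=S_r$, $Z=Z_{i,r}$, $h=h_r|_S$, and
$$
B_S=\Bigl(\Theta_r-S-\frac1{rk}E_r\Bigr)\Big|_S.
$$
Then $(S,B_S)$ is an snc pair, $B_S$ is a subboundary with $B_S^{=1}=(\Sigma_r-S)|_S$, and
$$
K_S+B_S\sim_\RR\frac1{rk}h^*\OO(1)-\mu_r^*f^*H.
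$$

\begin{lem}\label{rankone}
The morphism $h$ factors through the normalization $Z^\nu$, and $(S,B_S)\to Z^\nu$ satisfies the assumptions of Theorem \ref{cbf} {\em (i)}.
\end{lem}

\begin{proof}
By $(*)$, every irreducible component of an intersection of components of $S$ dominates $Z$.

Put $\mathcal E=h_*\OO_S(\lceil-B_S^{<1}\rceil-S_r^-)$. In Lemma \ref{lifting}, take $j=r$ and $m=rl$. Then $c=l-\frac1{rk}$, so
$$
h_*(\mathcal L|_S(-S_r^-))=\mathcal E\otimes\OO(l).
$$
For $l\gg 0$, this sheaf is generated by its sections over an affine open subset $U\subset Y$. These sections come from $\mathcal R_{rl}(U)$. By (c), any two of them are linearly dependent over $\mathbb C(Z)$. Hence $\mathcal E$ has rank at most one. By (b), $S\cap S_r^-$ does not dominate $Z$. Thus $h_*\OO_S(\lceil-B_S^{<1}\rceil)$ and its subsheaf $h_*\OO_S$ have rank one.

It follows that $h_*\OO_S\subset\OO_{Z^\nu}$. Conversely, a local function on $Z^\nu$ pulls back to a regular function on each component of $S$. These functions agree on the double locus, since its components dominate $Z$. So they glue, and $h_*\OO_S=\OO_{Z^\nu}$.
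\end{proof}

\begin{say}[Admissible divisors]
Let $T$, $B$, $M$ be given by Theorem \ref{cbf} (i), so that $\mathbb C(T)=\KK$. We write $g$ for the morphism to $Y$ from $T$ and from its birational models.

Choose a germ $\sigma$ of $\mathcal R_1$ at the generic point of $g(T)$ with $\sigma\notin\pp_i$. This is possible because $\mathcal G\neq 0$. The map $s\mapsto s/\sigma$ embeds $\mathcal G$ in the constant sheaf $\KK$ on $g(T)$. If $T$ is a point, then $\mathcal G=g_*\OO_T$ already has the required form. So we assume that $\dim T>0$.

We regard $\sigma^r$ as a rational section of $\OO(1)|_Z$, and let $rkP$ be its divisor on $T$. Then $kP$ is a $g$-semi-ample and $g$-big $\QQ$-divisor, and
\begin{equation}\label{Xi}
\Xi:=P-B\sim_\RR K_T+M+g^*H.
\end{equation}
We may replace $T$ by any higher smooth projective model. When we do so, we pull back $P$ and $M$ and take the crepant pull-back of $B$. This preserves \eqref{ld} and \eqref{Xi}.

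For a divisorial valuation $w$ of $\KK$ with center $y\in Y$, we put
$$
p_j(w)=\frac1{jk}\max\{-w(s/\sigma^j)\mid s\in(\mathcal R_j)_y,\ s\notin\pp_i\}.
$$
Then $p_r(w)=w(P)$. We call an $\RR$-divisor $Q$ on $T$ {\em admissible} if, for some $j$, we have $w(Q)\leq p_j(w)$ for all $w$. Thus $P$ is admissible. Pulling back or decreasing a divisor preserves admissibility.
\end{say}

\begin{lem}[Saturation]\label{saturation}
Let $Q$ be admissible, and assume that $P$, $B$, $Q$ are supported on one snc divisor.
\begin{itemize}
\item[(i)] We have
$$
g_*\OO_T(\lceil\Xi+(k-1)Q\rceil)\subset\mathcal G\subset g_*\OO_T(\lceil\Xi+(k-1)P\rceil).
$$
\item[(ii)] Let $m\geq 1$ be an integer. If $G$ is a $g$-generated Cartier divisor with $G\leq\lceil\Xi+(mk-1)Q\rceil$, then $\frac1{mk}G$ is admissible.
\end{itemize}
\end{lem}

\begin{proof}
Take $j$ as in the definition of admissibility, and put $\Psi=\Xi+(mk-1)Q$. Let $\varphi\in\KK$ be a non-zero section of $\OO_T(\lceil\Psi\rceil)$ over an affine open subset $U\subset Y$. We claim that $\varphi\sigma^m$ is a section over $U$ of the sheaf $\mathcal L|_{S_j}(-S_j^-)$ of Lemma \ref{lifting}.

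Since $S_j$ satisfies Serre's condition $(S_2)$, it suffices to check this in codimension one. The section $\varphi\sigma^m$ of $m\mu_j^*D$ is regular at every point over the generic point of $Z$. This covers the generic points of the double locus of $S_j$, which do not lie on $F$ or on $S_j^-$.

So let $v$ be the order along a prime divisor of $S_j$ over $U$ that is not in the double locus. Then $w=v|_\KK$ is divisorial or trivial. In the trivial case we put $p_j(w)=0$. By the definition of $E_j$,
$$
\frac1{jk}v(E_j)=\frac1kv(\sigma)-p_j(w),\qquad
\frac1{rk}v(E_r)=\frac1kv(\sigma)-w(P),
$$
where $v(\sigma)$ is the order of $\sigma$ as a rational section of $\mu_j^*D$. Moreover,
$$
\ld(v;S,B_S)=1-v\bigl((\Theta_j-S_j)|_{S_j}\bigr)+\frac1{rk}v(E_r).
$$
Let $\beta=v((\Theta_j-S_j+cE_j)|_{S_j})$. Combining these three formulas, we get
\begin{equation}\label{delta}
v(\varphi\sigma^m)-\beta+1=\ld(v;S,B_S)+w(\varphi)+w(P)+(mk-1)p_j(w).
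\end{equation}

Suppose that \eqref{delta} is positive. Then $v(\varphi\sigma^m)\geq\lfloor\beta\rfloor$. Since $v(F)=v((\Sigma_j-S_j)|_{S_j})-\lfloor\beta\rfloor$, we obtain $v(\varphi\sigma^m)+v(F-S_j^-)\geq 0$, as required.

If $w$ is divisorial, then by \eqref{ld} the right-hand side of \eqref{delta} is at least
$$
\ld(w;T,0)+w(\ddiv\varphi+\Psi)\geq\ld(w;T,\lceil\Psi\rceil-\Psi)>0.
$$
If $w$ is trivial, the right-hand side is $\ld(v;S,B_S)\geq 0$. When this is zero, our prime divisor lies on $\Sigma_j-S_j$ and dominates $Z$. Then $v(F)=v(S_j^-)=0$ and $v(\varphi\sigma^m)\geq 0$. The claim is proved.

By Lemma \ref{lifting}, we now have $\varphi=s/\sigma^m$ for some $s\in\mathcal R_m(U)$ in $\pp_1\cap\dots\cap\pp_{i-1}$. For $m=1$, this is the first inclusion of (i).

For (ii), let $w$ be a divisorial valuation. Near its center on $Y$, there is a section $\varphi$ of $g_*\OO_T(G)$ with $w(\varphi)=-w(G)$. Since $\varphi^r=s^r/\sigma^{mr}$, we get $p_{mr}(w)\geq w(G)/(mk)$. This proves (ii).

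It remains to prove the second inclusion of (i). Let $s\notin\pp_i$ be a section of $\mathcal F_{i-1}$ over $U$, and put $\varphi=s/\sigma$. We work over $U$. The section $s^r$ of $\OO(1)|_Z$ has divisor $r(\ddiv\varphi+kP)$ on $T$, so $\ddiv\varphi+kP\geq 0$. By \eqref{ld}, $B$ is a subboundary.

Let $\Gamma$ be a component of $B^{=1}$. By \eqref{ld}, $\ord_\Gamma$ is the restriction of some $v$ with $\ld(v;S,B_S)=0$. The center of $v$ on $S$ is a component of an intersection of components of $\Sigma_r$. By $(*)$ and (b), the image of $\Gamma$ in $Z$ is therefore $Z_{i',r}$ for some $i'<i$. Since $s\in\pp_{i'}$, the divisor $\ddiv\varphi+kP$ has positive coefficient along $\Gamma$.

Thus all coefficients of $\ddiv\varphi+kP-B$ are greater than $-1$. This means that $\ddiv\varphi+\lceil\Xi+(k-1)P\rceil\geq 0$.
\end{proof}

The rest of the argument takes place on $T$ and uses only Lemma \ref{saturation}.

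\begin{proof}[Proof of Theorem \ref{filtration}]
We show that $\mathcal G$ has the required form.

\medskip
\noindent{\bf Step 1} (Reduction to a sub klt pair). By Kodaira's lemma, after passing to a higher model, there is an effective $\QQ$-divisor $\Gamma_0$ such that $kP-\Gamma_0$ is $g$-ample. We may assume that $\Supp\Gamma_0$ is snc and contains the supports of $P$ and $B$. For a small rational $\varepsilon>0$, put
$$
P_0=P-\frac\varepsilon k\Gamma_0,\qquad B_0=B-\frac\varepsilon k\Gamma_0.
$$
Then $P_0$ is admissible and $g$-ample, $kP_0$ is a $\QQ$-divisor, $(T,B_0)$ is sub klt, and $\Xi=P_0-B_0$. A small decrease does not change a round-up, so Lemma \ref{saturation} (i) gives
\begin{equation}\label{upper}
\mathcal G\subset g_*\OO_T(\lceil\Xi+(k-1)P_0\rceil).
\end{equation}

Call this model $T_0$. All further smooth models will be log resolutions $\rho:T\to T_0$ of $\Gamma_0$. On them we pull back $P_0$ and take the crepant pull-back of $B_0$. The new $\Xi$ is $\rho^*\Xi+K_{T/T_0}$. The inclusion \eqref{upper} persists, because $\lceil\rho^*\Psi+K_{T/T_0}\rceil\geq\rho^*\lceil\Psi\rceil$ for every $\Psi$ with snc support.

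\medskip
\noindent{\bf Step 2} (The canonical model). By \cite[Proposition 2.36]{KM}, we may choose $T$ so that $\Supp B_0^+$ is smooth. Then $(T,B_0^+)$ is canonical and klt. The divisor
$$
\Omega=P_0+B_0^-\sim_\RR K_T+B_0^++M+g^*H
$$
is $g$-big. Write $\Omega\sim_{\RR,g}A+A'$ with $A$ ample and $A'\geq 0$. For small $\delta>0$, the divisor $M+\delta A$ is ample and $(T,B_0^++\delta A')$ is klt. Hence $(1+\delta)\Omega\sim_{\RR,g}K_T+\Delta_T$ for a klt pair $(T,\Delta_T)$.

By \cite[Theorem 1.2]{BCHM}, a klt pair with relatively big log canonical divisor has a relative log canonical model. So there is a birational contraction $T\dashrightarrow T^c$ over $Y$ such that the push-forward $\Omega^c$ of $\Omega$ is $g$-ample. Take a common resolution $\rho:T'\to T$, $q:T'\to T^c$, and put $P_1=q^*\Omega^c$. Then $\rho^*\Omega-P_1$ is effective and $q$-exceptional.

Put $J=P_1-\rho^*P_0$. Since $-J$ is $q$-nef and $q_*J\geq 0$, the negativity lemma gives $J\geq 0$. Thus
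$$
0\leq J\leq\rho^*B_0^-.
$$
Let $B_0'$ be the crepant pull-back of $B_0$, and put $B_1=B_0'+J$. The crepant pull-back of $B_0^+$ is $B_0'+\rho^*B_0^-$, and $(T,B_0^+)$ is canonical. So
$$
B_1\leq B_0'+\rho^*B_0^-\leq\rho_*^{-1}B_0^+,
$$
and the three divisors differ by $q$-exceptional divisors. Hence $(T',B_1)$ is sub klt and $q_*B_1\geq 0$. By \eqref{Xi}, the $g$-ample divisor $\omega=\Omega^c-g^*H$ satisfies $q^*\omega\sim_\RR K_{T'}+B_1+M$. So $\omega$ is of klt type.

Note also that $J$ and $\rho_*^{-1}B_0^+$ have no common components. We replace $T$ by $T'$. Then $P_0$ and $P_1=P_0+J$ are $g$-nef, all coefficients of $-B_0$ are greater than $-1$, and
\begin{equation}\label{gain}
-B_0\geq J\quad\text{along every component of } J.
\end{equation}

\medskip
\noindent{\bf Step 3} (A supply of generated divisors). There is an effective $\QQ$-divisor $\Gamma_1$, exceptional over $T_0$, such that $P_0-\Gamma_1$ is $g$-ample. Let $A$ be very ample on $T$ and let $d=\dim T$. Choose an integer $b>0$ such that $\Gamma=b\Gamma_1$ is integral and
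$$
bP_0-\Gamma+J'-K_T-dA
$$
is $g$-ample for every $J'$ supported on $\Supp J$ with coefficients in $[0,1]$. Then
\begin{equation}\label{free}
xP_0+\lceil yJ\rceil-\Gamma\ \text{ is $g$-generated if $xP_0$ is integral and $0\leq y\leq x-b$.}
\end{equation}
Indeed, this divisor equals
$$
(bP_0-\Gamma+\lceil yJ\rceil-yJ)+(x-b-y)P_0+yP_1,
$$
which is $K_T+dA$ plus a $g$-ample divisor. So \eqref{free} follows from relative Kodaira vanishing and Castelnuovo--Mumford regularity.

\medskip
\noindent{\bf Step 4} (Approximation of $P_1$). Choose an integer $m_0>0$ with $m_0kP_0$ integral, and put $x_\nu=\nu m_0k$. Fix $0<\theta<1$. By \eqref{gain}, there is $\nu_0$ such that for all $\nu\geq\nu_0$ the divisor
$$
R_\nu=-B_0-\frac{x_1-1}{x_\nu}\Gamma
$$
has all coefficients greater than $-1$ and is at least $\theta J$ along every component of $J$. We may also assume that $\theta x_\nu\leq x_\nu-b$ for $\nu\geq\nu_0$. Define
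$$
\theta_{\nu_0}=0,\qquad x_{\nu+1}\theta_{\nu+1}=(x_{\nu+1}-1)\theta_\nu+\theta.
$$
Then $\theta-\theta_{\nu+1}=(1-1/x_{\nu+1})(\theta-\theta_\nu)$. Since $\sum 1/x_\nu$ diverges, $\theta_\nu$ increases to $\theta$.

We claim that
$$
Q_\nu=P_0+\theta_\nu J-\frac1{x_\nu}\Gamma
$$
is admissible for all $\nu\geq\nu_0$. This holds for $\nu_0$, because $Q_{\nu_0}\leq P_0$. Assume that it holds for $\nu$. We have
$$
\Xi+(x_{\nu+1}-1)Q_\nu=x_{\nu+1}P_0-\Gamma+(x_{\nu+1}-1)\theta_\nu J+R_\nu.
$$
By the choice of $\nu_0$, the round-up of this divisor is at least
$$
G_{\nu+1}=x_{\nu+1}P_0-\Gamma+\lceil x_{\nu+1}\theta_{\nu+1}J\rceil,
$$
which is $g$-generated by \eqref{free}. By Lemma \ref{saturation} (ii) with $m=(\nu+1)m_0$, the divisor $G_{\nu+1}/x_{\nu+1}$ is admissible. It is at least $Q_{\nu+1}$, so the claim follows.

\medskip
\noindent{\bf Step 5} (Conclusion). Put $G=\lceil\Xi+(k-1)P_1\rceil$. The divisor
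$$
P_1-Q_\nu=(1-\theta_\nu)J+\frac1{x_\nu}\Gamma
$$
is effective, and it is arbitrarily small when $\theta$ is close to $1$ and $\nu$ is large. So $G=\lceil\Xi+(k-1)Q_\nu\rceil$ for suitable $\theta$ and $\nu$. Lemma \ref{saturation} (i) gives $g_*\OO_T(G)\subset\mathcal G$. The opposite inclusion follows from \eqref{upper} and $P_0\leq P_1$. Hence $\mathcal G=g_*\OO_T(G)$.

Finally, put $\Phi=G-\Xi-(k-1)P_1$. It has snc support and coefficients in $[0,1)$. By \eqref{Xi}, $P_1=q^*\omega+g^*H$, and $kH=N$, we obtain
$$
G\sim_\RR K_T+\Phi+M+(k-1)q^*\omega+g^*N.
$$
This completes the proof.
\end{proof}

\end{document}
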